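# The exterior algebras and de Rham cohomology of orthogonal and symplectic quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Woronowicz's algebra of left-invariant forms on a Drinfeld–Jimbo quantum group is a flat deformation of the enveloping algebra of a graded Lie superalgebra. For the standard calculi on $O_q(N)$ and $Sp_q(N)$, this superalgebra is the positive part of a twisted loop algebra of $\mathfrak{psl}(N|N)$. We obtain the Hilbert series and the number of defining relations in each degree, for every $q$ that is not a root of unity. This proves one conjecture of Heckenberger and Schüler and disproves another. For transcendental $q$ we compute the de Rham cohomology ring. We also determine the type of growth of the exterior algebra for every simple group and every irreducible representation.

## 1. Introduction

Let $G$ be a connected semisimple complex group with Lie algebra $\mathfrak g$, and let $\mathcal A=\mathcal O(G_q)$, where $q\in\mathbb C^\times$ is not a root of unity. A nontrivial simple $G$-module $V$ of dimension $N$ defines a bicovariant first order differential calculus over $\mathcal A$ [Wo, Ju]. Its space of left-invariant forms is $M=V\otimes V^*$. This space carries Woronowicz's braiding $\sigma$, and $da=\theta a-a\theta$ for a bi-invariant form $\theta\in M$. The calculus can be twisted by a central element of $G$ without changing $\sigma$. For the vector representation of an orthogonal or symplectic group, the elements $\pm1$ give the standard calculi $\Gamma_\pm$.

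There are three standard extensions to a differential graded Hopf algebra [KS, Ch. 14]:
$$\Gamma_u\twoheadrightarrow\Gamma_s\twoheadrightarrow\Gamma_w .$$
They are the universal, the second antisymmetrizer and Woronowicz's exterior algebra. Each has the form $\mathcal A\otimes\Lambda$, where $\Lambda$ is the algebra of left-invariant forms. If $A_k$ is the $k$-th antisymmetrizer of $\sigma$, then
$$\Lambda_s=T(M)/(\ker(1-\sigma)),\qquad \Lambda_w=T(M)\Big/\bigoplus_k\ker A_k .$$
The basic problems are to find the size of these algebras, their relations and their cohomology.

### Previous results

For the vector representation of $SL(N)$ these problems are solved for transcendental $q$. One has $\Lambda_s=\Lambda_w$, with Hilbert series $(1+t)^{N^2}$ [S1], and the de Rham cohomology has Poincaré series $(1+t)(1+t^3)\cdots(1+t^{2N-1})$ [HS2].

For orthogonal and symplectic groups the following was known.

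- Schüler [S2] determined the relations of $\Lambda_u$. He proved that $\Gamma_u$ is inner, that $\theta^2$ is central in it, and that $\Gamma_s=\Gamma_u/(\theta^2)$.
- Heckenberger and Schüler [HS1] showed that $\Lambda_w$ is infinite-dimensional for $O_q(N)$ with $q$ transcendental. They conjectured that **(1)** it is also infinite-dimensional for $Sp_q(N)$, and **(2)** $\Gamma_s=\Gamma_w$ for both series when $q$ is transcendental.
- In [HS2] they reduced the de Rham cohomology of $\Gamma_w$, for transcendental $q$, to that of the bi-invariant forms. They found it through degree four by computer.

### New results

In §3 we attach to $(\mathfrak g,V)$ a graded Lie superalgebra $L(\mathfrak g,V)$ with $L_0=\mathfrak g\oplus\mathfrak g$ and $L_1=V\boxtimes V^*$. Let $\mathfrak n(\mathfrak g,V)$ be its positive part.

**Theorem A.** *Suppose $q$ is not a root of unity. Then $\Lambda_w$ has the same Hilbert series as $U(\mathfrak n(\mathfrak g,V))$, and its graded Betti numbers do not depend on $q$. If $\mathfrak g$ is simple, there are three cases.*

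1. *If $\mathfrak g=\mathfrak{sl}(V)$, then $\dim\Lambda_w=2^{N^2}$.*
2. *If $\mathfrak g=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ with $N\ge3$, then $\Lambda_w$ has superpolynomial and subexponential growth.*
3. *In all other cases $\dim\Lambda_w^{2k}\ge2^k$ for all $k$.*

In the next two theorems $V$ is the vector representation and $N\ge3$. Put $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ in the symplectic case. The algebras $\Lambda$ are the same for $O_q(N)$ and $SO_q(N)$.

**Theorem B.** *Suppose $q$ is not a root of unity. The Hilbert series of $\Lambda_w$ is*
$$h_w(t)=\prod_{k\ge1}\frac{(1+t^{2k-1})^{N^2}}{(1-t^{4k-2})^{N^2+\epsilon N-2}\,(1-t^{4k})^{N^2-\epsilon N}} .$$
*A minimal system of relations consists of the quadratic relations and exactly one relation in each degree $6,10,14,\dots$. The only exception is $Sp_q(4)$, which needs $25$ further relations of degree $4$.*

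Thus conjecture (1) is true. Conjecture (2) is false for every $N$, and $\Lambda_w$ is not even finitely presented.

**Theorem C.** *Let $q$ be transcendental and let $G=SO(N)$ or $Sp(N)$. Take the calculus $\Gamma_+$, or $\Gamma_-$ if $N$ is even. Then there is an isomorphism of graded algebras*
$$H_{dR}(\Gamma_w)\cong H^*(G;\mathbb C)\otimes{\textstyle\bigwedge}(\xi_1,\xi_3,\xi_5,\xi_7,\dots),\qquad \deg\xi_a=a .$$
*If $G\neq Sp(4)$, the other two algebras have Hilbert series*
$$h_u(t)=h_w(t)\prod_{k\ge1}(1-t^{4k-2})^{-1},\qquad h_s(t)=(1-t^2)\,h_u(t),$$
*and cohomology*
$$H_{dR}(\Gamma_u)\cong H^*(G;\mathbb C)\otimes{\textstyle\bigwedge}(\xi_3,\xi_7,\xi_{11},\dots),\qquad H_{dR}(\Gamma_s)\cong H_{dR}(\Gamma_u)\otimes{\textstyle\bigwedge}(\xi_1).$$

These formulas agree with the published computer calculations. For $O_q(3)$ the coefficients of $h_s$ begin
$$1,\ 9,\ 46,\ 183,\ 628,\ 1938,\ 5514,$$
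as in [HS1]. For $h_w$ the last number is $5513$. For simple $\mathfrak g$ the Poincaré series of $H_{dR}(\Gamma_w)$ begins $1+t+2t^3+2t^4$, as in [HS2].

It is observed in [HS1] that some eigenvalues of $A_3$ vanish at values of $q$ that are not roots of unity. Theorem A shows that the rank of $A_3$ nevertheless does not drop there.

### Methods

We use Ševera's form [Še] of Etingof–Kazhdan quantization. Related ideas are Rosso's realization of Nichols algebras inside larger quantum groups [Ro] and the quantization of generalized Kac–Moody algebras [EK]. The loop superalgebras that occur belong to van de Leur's list [vdL], and their Serre-type presentations were studied by Yamane [Ya]. We prove the facts about them that we need. To reach algebraic values of $q$, we combine a theorem of Kapranov and Schechtman [KaS] with the Gelfond–Schneider theorem, in the manner of Simpson [Si].

## 2. Conventions

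Fix a positive rational multiple $\kappa$ of the Killing form, with Casimir tensor $\tau_{\mathfrak g}$. Normalize $q$ so that the eigenvalues of the braiding on $V\otimes V$ are, up to sign, those of $q^{\tau_{\mathfrak g}}$. In the orthogonal and symplectic cases take $\kappa=\frac12\operatorname{tr}_V$, which gives the parameter of [S2]. Parity always equals degree modulo $2$.

**The braiding.** Let $\mathcal C_q$ be the category of finite-dimensional $\mathcal A$-comodules, with braiding $c$. Using $c$ on the first factor and $c^{-1}$ on the second makes $X\otimes Y$ a Yetter–Drinfeld module. This defines a braided monoidal functor
$$\mathcal C_q\boxtimes\mathcal C_q^{\rm rev}\to\mathcal{YD}(\mathcal A),\qquad X\boxtimes Y\mapsto X\otimes Y, \tag{2.1}$$
and $M$ is the image of $V\boxtimes V^*$. In particular $M^{\otimes n}\cong V^{\otimes n}\otimes (V^*)^{\otimes n}$, with $\sigma_i=c_i\otimes c_i^{-1}$; see [HS1, §4].

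The module $(V^*)^{\otimes n}$ is dual to $V^{\otimes n}$ with the order of the factors reversed, and $i\mapsto n-i$ is an inner automorphism of the braid group. Hence
$$M^{\otimes n}\cong\operatorname{End}(V^{\otimes n}),\qquad \sigma_i(x)=c_i\,x\,c_i^{-1}. \tag{2.2}$$

**Nichols algebras.** The algebra $\Lambda_w$ is the Nichols algebra of $(M,-\sigma)$. Every connected graded braided Hopf algebra generated by its degree one part $(M,-\sigma)$ maps onto $\Lambda_w$. This map is bijective if and only if there are no nonzero primitive elements of degree at least $2$ [AS, §2].

For a connected graded algebra generated in degree one, put $\beta_{j,k}=\dim\operatorname{Tor}_{j,k}$, with coefficients in the ground field. Then $\beta_{2,k}$ is the number of minimal relations of degree $k$, and $\sum(-1)^j\beta_{j,k}t^k$ is the inverse of the Hilbert series.

**Generic $q$.** Put $R=\mathbb C[[\hbar]]$ and $K=\mathbb C((\hbar))$. Our algebras and complexes are defined over $\mathbb Q(q^{1/m})$ for some $m$. So the assertions for transcendental $q\in\mathbb C$ are equivalent to those over $K$ with $q=e^{\hbar/2}$. We call this the generic case.

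Let $\mathcal A_R$ be the standard $R$-form of $\mathcal A$. It is a direct sum of matrix coalgebras over $R$, and $\mathcal A_R/\hbar\mathcal A_R=\mathcal O(G)$.

## 3. Exterior algebras as deformed enveloping algebras

**Definition.** A graded Lie superalgebra $L=\bigoplus_{k\in\mathbb Z}L_k$ with finite-dimensional components is *admissible* if:

- it has a nondegenerate invariant supersymmetric form pairing $L_k$ with $L_{-k}$;
- $L_0=\mathfrak g\oplus\mathfrak g$ with the form $\kappa\oplus(-\kappa)$, and $L_1=V\boxtimes V^*$;
- $\mathfrak n=L_{>0}$ is generated by $L_1$.

It is *reduced* if no nonzero $x\in L_k$ with $k\ge2$ satisfies $[L_{-1},x]=0$.

A reduced admissible algebra always exists. Put $L_{-1}=L_1^*$. For $f\in L_{-1}$ and $x\in L_1$, define $[f,x]\in L_0$ by $([f,x],y)=(f,[x,y])$ for $y\in L_0$. Let $L(\mathfrak g,V)$ be the minimal graded Lie superalgebra with this local part [Kac, §1.2.2]. It is generated by the local part, and every nonzero graded ideal meets the local part.

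The form extends to an invariant form by the usual induction, as in [Mu, §5.4], and its radical is zero by minimality. For $k\geq2$, the elements of $L_k$ killed by $L_{-1}$ generate an ideal contained in $L_{\ge k}$. They therefore vanish.

**Proposition 3.1.** *Let $L$ be admissible. There is a connected graded Hopf superalgebra $H$ in $\mathcal{YD}(\mathcal A_R)$ such that:*

1. *each $H_k$ is a free $R$-module of finite rank;*
2. *$H/\hbar H=U(\mathfrak n)$ as a Hopf superalgebra, with trivial action and diagonal coaction of $\mathcal O(G)$;*
3. *$H$ is generated by $H_1$, which is the $R$-form of $M$.*

*Moreover, $H$ is the image under (2.1) of a Hopf superalgebra with the same graded $\mathfrak g\oplus\mathfrak g$-character as $U(\mathfrak n)$.*

*Proof.* We use the following result [Še, Theorem 1 and Proposition 2; compare Example 3].

Let $\mathcal D$ and $\mathcal C$ be linear symmetric monoidal categories with infinitesimal braidings $\tau$. Let $\mathcal C^\Phi$ be the braided category over $R$ defined by the Knizhnik–Zamolodchikov (KZ) associator and the braiding $\mathrm{flip}\circ e^{\hbar\tau/2}$. Let $F:\mathcal D\to\mathcal C$ be a symmetric comonoidal functor whose maps $F(X\otimes Y)\to F(X)\otimes F(Y)$ intertwine the infinitesimal braidings. Let $\mathcal P$ be a cocommutative coalgebra in $\mathcal D$ with $\tau\Delta=0$. Suppose that $F(\mathcal P)\to\mathbf 1$ and the maps
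$$F(X\otimes\mathcal P\otimes Y)\to F(X\otimes\mathcal P)\otimes F(\mathcal P\otimes Y) \tag{3.1}$$
induced by $\Delta$ are isomorphisms. Then $F(\mathcal P\otimes\mathcal P)$ is a Hopf algebra in $\mathcal C^\Phi$. Its coproduct is induced by that of $\mathcal P\otimes\mathcal P$. Its product is the inverse of (3.1) followed by the counit in the middle factor, with associators inserted.

Take $\mathcal D$ and $\mathcal C$ to be the categories of graded $L$-modules and graded $L_0$-modules that are bounded below and have finite-dimensional components. Use the Koszul sign rule. The Casimir tensor $\tau\in\prod_kL_k\otimes L_{-k}$ acts on each vector of $X\otimes Y$ by a finite sum, so it defines an infinitesimal braiding on $\mathcal D$. On $\mathcal C$ use its component $\tau_0\in L_0\otimes L_0$. Put
$$F(X)=X/\mathfrak nX,\qquad \mathcal P=U(L)/U(L)L_{\le0},$$
and let $v\in\mathcal P$ be the class of $1$.

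Every term of $\tau-\tau_0$ has a factor in $\mathfrak n$, so $F$ intertwines the infinitesimal braidings. Every term of $\tau$ has a factor in $L_{\le0}$, so the $L$-linear map $\tau\Delta$ kills $v$ and is zero.

The module $\mathcal P$ is free on $v$ over $U(\mathfrak n)$. Hence $F(\mathcal P)=\mathbb C$, and inserting $v$ identifies both sides of (3.1) with $X\otimes Y$. So the result applies. Modulo $\hbar$, the map $x\mapsto[v\otimes xv]=[S(x)v\otimes v]$, where $S$ is the antipode, identifies $U(\mathfrak n)$ with $F(\mathcal P\otimes\mathcal P)$ as a Hopf superalgebra.

Drinfeld's theorem [Dr] identifies the KZ category of $\mathfrak g$ with the category of modules over the quantized enveloping algebra. The identification is a braided equivalence and is the identity modulo $\hbar$. Changing the sign of $\kappa$ replaces $q$ by $q^{-1}$, which reverses the braiding. Apply this to the two summands of $L_0$, and then apply (2.1). We obtain $H$ satisfying (1) and (2). Property (3) follows from Nakayama's lemma. ∎

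Write $H_K=H\otimes_RK$. By §2, it maps onto the generic algebra $\Lambda_w$.

**Proposition 3.2.** *If $L$ is reduced, then $H_K=\Lambda_w$.*

*Proof.* For $f\in L_{-1}$ and $x,y\in L_1$, invariance of the form gives
$$[[f,x],y]=-\big((f,\cdot)\otimes\mathrm{id}\big)\,\tau_0(x\otimes y). \tag{3.2}$$
For $x_1,\dots,x_k\in L_1$ we have, in $\mathcal P$,
$$f\,x_1\cdots x_k\,v=\sum_{i<j}(-1)^{i-1}x_1\cdots\widehat{x_i}\cdots[[f,x_i],x_j]\cdots x_k\,v. \tag{3.3}$$

Let $b$ denote the braiding including the Koszul sign, so that $b=-\sigma$ on $M\otimes M$. Let $\Delta_{i,j}$ be the components of the coproduct of $H$, and put
$$D=b\,\Delta_{k-1,1}-\Delta_{1,k-1}\colon\ H_k\to H_1\otimes H_{k-1}.$$
On $M^{\otimes k}$ we have $\Delta_{1,k-1}=\sum_ib_1\cdots b_{i-1}$ and $\Delta_{k-1,1}=\sum_ib_{k-1}\cdots b_i$. Since $b^2\equiv1+\hbar\tau_0$ modulo $\hbar^2$, the map $D$ is induced by
$$\sum_ib_1\cdots b_{i-1}\big(b_i\cdots b_{k-1}b_{k-1}\cdots b_i-1\big)\equiv\hbar\sum_{i<j}b_1\cdots b_{i-1}(\tau_0)_{ij}\pmod{\hbar^2}.$$
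So $D$ is divisible by $\hbar$. Let $\bar D$ be the reduction of $D/\hbar$. Equations (3.2) and (3.3) give
$$f\,x\,v=-\big((f,\cdot)\otimes\mathrm{id}\big)(\bar Dx)\,v\qquad\text{for }x\in U(\mathfrak n)_k .$$

Suppose $H_K$ has a nonzero primitive element of degree $k\ge2$. Rescale it to lie in $H_k\setminus\hbar H_k$. Its reduction $x$ is a nonzero primitive element of $U(\mathfrak n)$, so $x\in L_k$. Also $\bar Dx=0$. Hence $[f,x]v=fxv=0$, and so $[f,x]=0$, for all $f\in L_{-1}$. This contradicts reducedness. ∎

## 4. Independence of $q$

**Proposition 4.1.** *The numbers $\beta_{j,n}(\Lambda_w)$ are the same for all $q$ that are not roots of unity. Hence so is the Hilbert series.*

*Proof.* Write $q=e^{\pi ih}$ with $h\notin\mathbb Q$. Let $U_n\subset\operatorname{Sym}^n\mathbb C=\mathbb A^n$ be the complement of the discriminant. Let $\mathcal L_n$ be the local system on $U_n$ defined by $\sigma$ on $M^{\otimes n}$. By [KaS, Corollary 3.3.5], the Nichols algebra of $(M,-\sigma)$ satisfies
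$$\beta_{j,n}=\dim IH^{n-j}(\mathbb A^n,\mathcal L_n). \tag{4.1}$$

The KZ connection
$$d-h\sum_{i<j}(\tau_{\mathfrak g})_{ij}\,d\log(z_i-z_j)$$
with fibre $V^{\otimes n}$ is equivariant under the symmetric group. It descends to an algebraic connection on $U_n$ with regular singularities. By the Drinfeld–Kohno theorem, which holds for every $h\notin\mathbb Q$ [KL, NT], its monodromy representation is the one given by the $c_i$. By (2.2), its endomorphism connection $\mathcal E_h$ has local system $\mathcal L_n$.

By the Riemann–Hilbert correspondence [HTT, Chs. 7–8], the group in (4.1) is an algebraic de Rham cohomology group of the minimal extension of $\mathcal E_h$ to $\mathbb A^n$. This extension is the unique holonomic $D$-module extending $\mathcal E_h$ that has no nonzero submodule or quotient supported on the discriminant.

The data $\mathfrak g$, $\kappa$, $V$ and $U_n$ are defined over $\mathbb Q$. So base change by a field automorphism $\varphi$ of $\mathbb C$ takes $\mathcal E_h$ to $\mathcal E_{\varphi(h)}$. It preserves minimal extensions and induces a semilinear isomorphism of algebraic de Rham complexes. Therefore
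$$\beta_{j,n}(h)=\beta_{j,n}(\varphi(h)).$$

If $q$ is transcendental, the Betti numbers have their generic values. Suppose $q$ is algebraic. Since $q=(-1)^h$ and $h\notin\mathbb Q$, the Gelfond–Schneider theorem shows that $h$ is transcendental. Choose $h_0$ such that both $h_0$ and $e^{\pi ih_0}$ are transcendental; this excludes only countably many values. Some automorphism $\varphi$ takes $h$ to $h_0$. So the Betti numbers at $q$ are again the generic ones. ∎

Propositions 3.1, 3.2 and 4.1 prove the first assertion of Theorem A. They also show that any reduced admissible $L$ may be used to compute the Hilbert series.

## 5. The twisted loop superalgebra

In §§5–7, $V$ has dimension $N\ge3$ and a nondegenerate $\epsilon$-symmetric form $\langle\,,\rangle$. Let $\bar G$ be its full isometry group, and let $X^*$ be the adjoint of $X\in\operatorname{End}V$. Identify $u\otimes w$ with the operator $y\mapsto\langle w,y\rangle u$. Then
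$$V\otimes V=\operatorname{End}V=\mathbf 1\oplus S\oplus\mathfrak g,$$
where $S$ is the space of traceless self-adjoint operators. The three summands are pairwise non-isomorphic simple $\bar G$-modules. Let $\pi_B$ be the projection onto the summand $B$. For $X=u\otimes w$ and $Y=u'\otimes w'$,
$$XY^*=\epsilon\langle w,w'\rangle\,u\otimes u',\qquad X^*Y=\epsilon\langle u,u'\rangle\,w\otimes w'. \tag{5.1}$$

For odd $a$ and even $c$, put $s_a=(-1)^{(a-1)/2}$ and $\eta_c=-(-1)^{c/2}$. Then $s_as_b=\eta_{a+b}$ and $s_{a+c}=-\eta_cs_a$. In $\mathfrak{gl}(V|V)[z,z^{-1}]$ consider the elements
$$X_a=\begin{pmatrix}0&X\\ s_aX^*&0\end{pmatrix}z^a,\qquad (P,Q)_c=\begin{pmatrix}P&0\\0&Q\end{pmatrix}z^c,$$
where $X$ is arbitrary, $P^*=\eta_cP$ and $Q^*=\eta_cQ$. They span a graded subalgebra $\widetilde L$, in which
$$\begin{aligned}[X_a,Y_b]&=(s_bXY^*+s_aYX^*,\ s_aX^*Y+s_bY^*X)_{a+b},\\ [(P,Q)_c,X_a]&=(PX-XQ)_{a+c}.\end{aligned} \tag{5.2}$$
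The constant term of $\frac12\operatorname{str}(xy)$ is a nondegenerate invariant form on $\widetilde L$. The group $\bar G\times\bar G$ acts by conjugation. Exchanging the two blocks is also an automorphism.

For $c\equiv2\pmod 4$ put $I_c=(1,1)_c$. These elements are central and span a totally isotropic subspace. Let $J_w=\{2,6,10,\dots\}$. For $J\subseteq J_w$, let $Z_J$ be the span of the $I_c$ with $c<0$ or $c\in J$, and define
$$L^J=Z_J^\perp/Z_J .$$
This algebra inherits a nondegenerate invariant form. Its positive part $\mathfrak n^J$ is obtained from $\widetilde L_{>0}$ by imposing $\operatorname{tr}P=\operatorname{tr}Q$ and factoring out $I_c$ for $c\in J$. As $\bar G\times\bar G$-modules,
$$\mathfrak n^J_k=\begin{cases}V\boxtimes V&k\text{ odd},\\ (\mathfrak g\boxtimes\mathbf 1)\oplus(\mathbf 1\boxtimes\mathfrak g)&k\equiv0\pmod 4,\\ (S\boxtimes\mathbf 1)\oplus(\mathbf 1\boxtimes S)&k\in J,\\ (S\boxtimes\mathbf 1)\oplus(\mathbf 1\boxtimes S)\oplus\mathbb CI_k&k\in J_w\setminus J.\end{cases} \tag{5.3}$$

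Write $\theta_a$ for $X_a$ with $X=1$. The form $\theta$ reduces to $\theta_1$, and $[\theta_1,\theta_1]=2I_2$. So Schüler's central form $\theta^2$ corresponds to the first of the central elements $I_2,I_6,\dots$.

**Lemma 5.1.** *Each $L^J$ is admissible, and $L^{J_w}$ is reduced.*

*Proof.* In (5.1) choose $u,u'$ independent and orthogonal, and $\langle w,w'\rangle\ne0$. Then $[X_a,Y_b]=(P,0)_{a+b}$ with $P$ nonzero and traceless. Elements $(0,Q)_{a+b}$ arise in the same way. If $a+b\equiv2\pmod4$, then $[\theta_a,\theta_b]=\pm2I_{a+b}$. Finally, the bracket of $(P,0)_c$ or $(0,P)_c$ with $\theta_a$ is $\pm P_{a+c}$.

Each module in (5.3) is multiplicity free. Taking $a=1$ shows that $[L_1,\mathfrak n^J_k]$ contains every simple summand of $\mathfrak n^J_{k+1}$. Taking $a=-1$ shows that $L_{-1}$ kills no simple summand of $\mathfrak n_k^{J_w}$ for $k\ge2$. ∎

Let $H^J$ be the algebra attached to $L^J$ by Proposition 3.1. Then $H_K^{J_w}=\Lambda_w$. Since
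$$2\dim S=N^2+\epsilon N-2,\qquad 2\dim\mathfrak g=N^2-\epsilon N,$$
the Poincaré–Birkhoff–Witt theorem and Proposition 4.1 give the Hilbert series in Theorem B.

## 6. Relations

**Lemma 6.1.** *Let $\mathfrak n=\mathfrak n^\varnothing$ and $k\ge3$. Then $H_2(\mathfrak n)_k=0$, except that for $Sp(4)$ the module $H_2(\mathfrak n)_4$ is either zero or $S\boxtimes S$.*

*Proof.* Let $W=B\boxtimes C$ be a simple $\bar G\times\bar G$-module. Its multiplicity in $H_2(\mathfrak n)_k$ is the dimension of the space of equivariant $2$-cocycles $\omega:\mathfrak n\times\mathfrak n\to W$ supported in total degree $k$, modulo equivariant coboundaries.

Since $\mathfrak n_1$ generates $\mathfrak n$, a cocycle that vanishes on $\mathfrak n_1\times\mathfrak n_{k-1}$ is zero. For odd $x,x',x''$ and even $p$, the cocycle identity reads
$$\omega([x,x'],x'')+\omega([x',x''],x)+\omega([x'',x],x')=0, \tag{6.1}$$
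$$\omega([p,x],x')+\omega(x,[p,x'])=\omega(p,[x,x']). \tag{6.2}$$
We also use that, for $N\ge3$, the three trilinear maps
$$\langle w,w'\rangle w'',\qquad\langle w',w''\rangle w,\qquad\langle w'',w\rangle w' \tag{6.3}$$
are linearly independent.

**Odd $k$.** By (5.3), $\omega=0$ unless $B=V$ or $C=V$. By symmetry assume $C=V$.

Suppose $B\ne V$. Equivariance forces
$$\omega\big((P,Q)_c,(u\otimes w)_{k-c}\big)=\phi_c(P,u)\otimes w$$
for some bilinear maps $\phi_c$. On decomposable tensors, the second factors of the three terms in (6.1) are the three maps (6.3). So each term vanishes separately, and $\omega=0$.

Suppose $B=V$. Equivariance gives
$$\omega\big((P,Q)_c,X_{k-c}\big)=\lambda_cPX-\mu_cXQ+\nu_c\operatorname{tr}(P)X,$$
where we take $\nu_c=0$ if $4\mid c$. Apply (6.1) to $X_a,Y_b,Z_d$. The result is a combination of the six permutations of $XY^*Z$ and the three cyclic permutations of $\operatorname{tr}(XY^*)Z$. Up to sign, these are the nine tensor products of two maps from (6.3), so they are independent.

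The coefficient of $\operatorname{tr}(XY^*)Z$ gives $\nu_{a+b}=0$. The coefficient of $XY^*Z$ gives $\lambda_{a+b}=\mu_{b+d}$. Taking $a=1$ and then $d=1$ shows that all the $\lambda_c$ and $\mu_c$ are equal. Thus $\omega$ is a coboundary.

**Even $k$.** We may assume $B,C\in\{\mathbf 1,S,\mathfrak g\}$. Then
$$\omega\big((u\otimes w)_a,(u'\otimes w')_{k-a}\big)=f_a\,\pi_B(u\otimes u')\otimes\pi_C(w\otimes w')$$
for scalars $f_a$. The cocycle vanishes if $f_1=0$ or $f_{k-1}=0$. If $W$ occurs in $\mathfrak n_k$, we can subtract a coboundary to make $f_1=0$. Up to symmetry, three cases remain.

*Case 1: $B$ and $C$ are nontrivial.* Choose $w,w'$ independent and orthogonal, so that $\pi_C(w\otimes w')\ne0$. Suppose we have $p=(P,0)_c$ with $c\le k-2$, and orthogonal vectors $u,u'$, such that
$$Pu'=0,\qquad \pi_B(Pu\otimes u')\ne0.$$
The elements $x=(u\otimes w)_{k-1-c}$ and $x'=(u'\otimes w')_1$ have zero bracket. So (6.2) gives $f_{k-1}=0$. Such data exist in the following situations.

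- If $\bar G\ne Sp(4)$, write $V=V_1\perp V_2\perp V_3$ with nonzero summands and $\dim V_1=\dim V_2$. Take $c=2$, $P=\operatorname{diag}(1,-1,0)$, and nonzero $u\in V_1$, $u'\in V_3$.
- If $\bar G=Sp(4)$ and $k\ge6$, write $V=V_1\perp V_2$. Take $c=4$, nonzero $u\in V_1$ and $u'\in V_2$, and $P\in\mathfrak{sp}(V_1)$ with $Pu=u$.
- If $\bar G=Sp(4)$, $k=4$ and $B=\mathfrak g$, choose independent orthogonal vectors $e_1,e_2$. Take $c=2$, $P=e_2\otimes e_1-e_1\otimes e_2$ and $u'=e_2$. Choose $u$ with $\langle e_1,u\rangle=1$ and $\langle e_2,u\rangle=0$, so that $Pu=e_2$. The case $C=\mathfrak g$ is symmetric.

This leaves only $Sp(4)$ with $k=4$ and $W=S\boxtimes S$. There $\omega$ is determined by $f_1$, so the multiplicity is at most one.

*Case 2: $B$ is nontrivial, $C=\mathbf 1$, and $W$ does not occur in $\mathfrak n_k$.* Then $*$ acts on $B$ by $-\eta_k$. After rescaling, $\omega(X_a,Y_{k-a})=f_a\pi_B(XY^*)$.

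Apply (6.2) with $p=(0,Q)_2$ and $Q\in S$. The right side vanishes by equivariance, and the left side is $-(f_{a+2}+f_a)\pi_B(XQY^*)$. Hence $f_{a+2}=-f_a$, and so $f_{k-1}=\eta_kf_1$. But $\omega$ is symmetric on odd elements, which gives $f_{k-1}=-\eta_kf_1$. So $f_1=0$.

*Case 3: $W$ is trivial and $4\mid k$.* Write $\omega(X_a,Y_{k-a})=s_aF_a\operatorname{tr}(XY^*)$. For $c\equiv2\pmod4$ and $P\in S$, write
$$\omega\big((P,0)_c,(P',Q')_{k-c}\big)=g_c\operatorname{tr}(PP').$$
The symmetry properties of $\omega$ give $F_{k-1}=-F_1$ and $g_{k-c}=-g_c$. Equation (6.2) with $p=(P,0)_c$ gives $F_a-F_{a+c}=2g_c$.

Summing these equations for $c=2$ gives $F_1-F_{k-1}=(k-2)g_2$. Taking $c=k-2$ gives $F_1-F_{k-1}=-2g_2$. Hence $g_2=0$ and $F_1=0$. ∎

### Proof of Theorem B

By Proposition 4.1 we may work over $K$.

*Upper bounds.* In each internal degree, the reduced bar complex of $H^J$ is a finite complex of free $R$-modules of finite rank. It reduces modulo $\hbar$ to the bar complex of $U(\mathfrak n^J)$. Also $U(\mathfrak n^J)=U(\mathfrak n^\varnothing)/(I_c:c\in J)$. Therefore
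$$\beta_{2,k}(H^J_K)\le\beta_{2,k}(U(\mathfrak n^J))\le\dim H_2(\mathfrak n^\varnothing)_k+\begin{cases}1&k\in J,\\0&k\notin J.\end{cases} \tag{6.4}$$
For $J=J_w$, Lemma 6.1 now gives the required upper bounds. Note that $\dim S=5$ for $Sp(4)$.

*The relations of degree $6,10,\dots$ are needed.* Let $c\in J_w$ with $c\ge6$. By (5.3), the surjection $H_K^{J_w\setminus\{c\}}\to\Lambda_w$ is bijective below degree $c$ and has a one-dimensional kernel in degree $c$. So the relations of $\Lambda_w$ of degree less than $c$ do not imply all those of degree $c$.

*The quartic relations for $Sp(4)$ are needed.* There are no cubic relations. It therefore suffices to show that $S\boxtimes S$ has larger multiplicity in $\Lambda_s^4$ than in $\Lambda_w^4$.

With $\mathfrak n=\mathfrak n^{J_w}$, the character of $\Lambda_w^4$ is that of
$${\textstyle\bigwedge^4}\mathfrak n_1\ \oplus\ \big({\textstyle\bigwedge^2}\mathfrak n_1\otimes\mathfrak n_2\big)\ \oplus\ \operatorname{Sym}^2\mathfrak n_2\ \oplus\ (\mathfrak n_1\otimes\mathfrak n_3)\ \oplus\ \mathfrak n_4 .$$
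For $B,C\in\{\mathbf 1,S,\mathfrak g\}$, the module $S$ occurs in $B\otimes C$ exactly for the five pairs
$$(\mathbf 1,S),\quad(S,\mathbf 1),\quad(S,\mathfrak g),\quad(\mathfrak g,S),\quad(\mathfrak g,\mathfrak g), \tag{6.5}$$
and it occurs once in each. In the Cauchy decomposition of $\bigwedge^4(V\boxtimes V)$, only the partition $(2,2)$ contributes to $S\boxtimes S$. The multiplicity of $S\boxtimes S$ in $\Lambda_w^4$ is therefore $1+2+1+1+0=5$.

Now let $E=\operatorname{Hom}_{\mathcal C_q}(S,V^{\otimes4})$. By (2.2), the multiplicity of $S\boxtimes S$ in $\Lambda_s^4$ is the codimension of $C_1+C_2+C_3$ in $\operatorname{End}E$, where $C_i$ is the commutant of $c_i$.

By (6.5), $\dim E=5$, the eigenspaces of $c_1$ have dimensions $1,2,2$, and the joint eigenspaces of $c_1$ and $c_3$ are lines. The $c_i$ are conjugate, so $\dim C_i=9$ and $\dim(C_1+C_3)=13$.

Let $p\in\operatorname{End}E$ be induced by the projection onto the $V$-isotypic part of the first three tensor factors. Define $p'$ in the same way using the last three factors. Both have rank $3$, with $p\in C_1\cap C_2$ and $p'\in C_2\cap C_3$. The braid group acts absolutely irreducibly on $E$, by quantum Schur–Weyl duality [KS, §8.6]. Hence $p\ne p'$, and $1,p,p'$ are independent elements of $C_2\cap(C_1+C_3)$. The codimension is thus at least
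$$25-(13+9-3)=6>5.\qquad∎$$

**Corollary 6.2.** *If $G\ne Sp(4)$, then generically $\Lambda_u=H_K^\varnothing$ and $\Lambda_s=H_K^{\{2\}}$.*

*Proof.* Both algebras on the right are quadratic by (6.4). The module $M\otimes M$ is multiplicity free, so their relations are determined by their characters. By (5.3), the relations of $H^\varnothing_K$ are $(S\boxtimes S)\oplus(\mathfrak g\boxtimes\mathfrak g)$. Those of $H_K^{\{2\}}$ contain $\mathbf 1\boxtimes\mathbf 1$ in addition. By [S2, §4], these are exactly the relations of $\Lambda_u$ and $\Lambda_s$. ∎

This proves the formulas for $h_u$ and $h_s$ in Theorem C.

## 7. De Rham cohomology

Let $J$ be $J_w$, $\{2\}$ or $\varnothing$, with $J=J_w$ if $G=Sp(4)$. Put $\mathfrak n=\mathfrak n^J$ and
$$D_J=\{3,7,11,\dots\}\cup\{c-1:c\in J\}.$$
We must show that the cohomology ring is $H^*(G)\otimes\bigwedge(\xi_a:a\in D_J)$.

Form the bosonization $\Omega=\mathcal A_R\otimes H^J$. For $\Gamma_-$, twist the action of $\mathcal A_R$ on $H^J_k$ by the $k$-th power of the character $u^i_j\mapsto-\delta_{ij}$, where $u$ is the fundamental matrix. Then $\Omega$ is a graded Hopf superalgebra over $R$. It is an $R$-form of $\Gamma_w$, $\Gamma_s$ or $\Gamma_u$, respectively. The differential is the supercommutator $d=[\theta,\cdot\,]$, by [S2, Theorem 3.1]. It is both a derivation and a coderivation, because $\theta$ is primitive.

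The Peter–Weyl decomposition of $\mathcal A_R$ splits $\Omega$ into complexes whose terms are free of finite rank. So $\Omega$ is a direct sum of complexes of the forms $R$ and $R\xrightarrow{\hbar^r}R$. Consider its Bockstein spectral sequence, with $E_0=\Omega/\hbar\Omega$ and $d_r$ induced by $\hbar^{-r}d$. It converges to
$$E_\infty=\mathcal B/\hbar\mathcal B,\qquad\text{where }\mathcal B=H(\Omega)/\text{torsion}.$$
The $R$-module $\mathcal B$ is free, and $\mathcal B\otimes K$ is the cohomology we want. By the Künneth formula, every page is a differential Hopf algebra and $\mathcal B$ is a Hopf algebra, as in [Br].

### Step 1. The cohomology of $\mathfrak n$

Let $\delta=[\theta_1,\cdot\,]$. By (5.2),
$$\delta X_a=(X+s_aX^*,\ X+s_aX^*)_{a+1},\qquad\delta(P,Q)_c=(Q-P)_{c+1}.$$
An even cycle has the form $(P,P)_c$, and it is the boundary of $\frac12P_{c-1}$.

In odd degree $a$, the cycles are the $X_a$ with $X^*=-s_aX$, together with the multiples of $\theta_a$ when $a+1\in J$. For $a\ge3$, the boundaries are the $X_a$ with $X$ traceless and $X^*=-s_aX$. In degree one there are no boundaries. Thus
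$$H(\mathfrak n,\delta)=\mathfrak g\oplus\bigoplus_{a\in D_J}\mathbb C\theta_a,$$
with $\mathfrak g$ in degree one.

This Lie superalgebra is purely odd, hence abelian. In characteristic zero, taking enveloping algebras commutes with cohomology, because symmetrization is an isomorphism of complexes. So
$$H(U(\mathfrak n),\delta)={\textstyle\bigwedge}\mathfrak g\otimes\Xi,\qquad\text{where }\Xi={\textstyle\bigwedge}(\theta_a:a\in D_J).$$

### Step 2. The first page

For $\Gamma_+$, we have $d_0=1\otimes\delta$ on $E_0=\mathcal O(G)\otimes U(\mathfrak n)$. For $\Gamma_-$, the same formula holds on functions that are even under $g\mapsto-g$. On odd functions,
$$d_0=1\otimes(\delta-2\ell),$$
where $\ell$ is left multiplication by $\theta_1$.

The functional $X_1\mapsto\operatorname{tr}(X)/N$, extended by zero to $\mathfrak n_{\ge2}$, defines an odd derivation $\iota$ of $U(\mathfrak n)$. It satisfies $\iota\delta+\delta\iota=0$ and $\iota\ell+\ell\iota=1$. So the part with odd functions is acyclic.

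Put $G'=G$ for $\Gamma_+$ and $G'=G/\{\pm1\}$ for $\Gamma_-$. In both cases
$$E_1=\mathcal O(G')\otimes{\textstyle\bigwedge}\mathfrak g\otimes\Xi=\Omega^*_{\rm alg}(G')\otimes\Xi .$$
Here we identify $\mathfrak g$ with the left-invariant one-forms on $G'$ by means of $\kappa$.

### Step 3. The second page

For $\Gamma_+$ one has
$$du^i_j=\sum u^i_k\,(\hat R^2-1)^{km}_{jn}\,\theta_{mn}$$
in the standard basis $\theta_{mn}$ of $M$ [S2, §3]. Moreover $\hat R^2\equiv1+\hbar\tau_{\mathfrak g}$ modulo $\hbar^2$. By the Leibniz rule, $\hbar^{-1}d$ therefore reduces on functions to the classical differential. For $\Gamma_-$ the same holds on even functions.

The algebra $\Omega^*_{\rm alg}(G')$ is generated by functions and their differentials. Hence it is a differential Hopf subalgebra of $E_1$, with its usual coproduct and differential.

We claim that $E_1$ has no nonzero primitive element of positive even degree. Let $y$ be primitive of degree $k>0$. The $(0,k)$ component of its coproduct shows that $y$ is left-invariant, so $y\in\bigwedge\mathfrak g\otimes\Xi$. Evaluating all functions at the identity shows that $y$ is primitive in this exterior Hopf algebra. So $y$ is a linear combination of the generators, and $k$ is odd.

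Each $\theta_a$ is $G$-invariant, hence primitive in $E_1$. Then $d_1\theta_a$ is primitive of positive even degree, so it vanishes. The algebraic de Rham theorem now gives
$$E_2=H^*(G';\mathbb C)\otimes\Xi=H^*(G;\mathbb C)\otimes\Xi .$$

### Step 4. Degeneration

By the Hopf–Samelson theorem, $E_2$ is an exterior algebra on odd primitive elements. All its primitive elements are therefore odd. A differential $d_r$ sends each generator to a primitive element of even degree, hence to zero. By induction $E_\infty=E_2$.

### Step 5. The ring structure

The Hopf algebra $\mathcal B$ is connected and has finite rank in each degree. By Nakayama's lemma, it is generated by lifts of the odd generators of $E_2$. It has no nonzero even primitive element, since after rescaling such an element would reduce to one in $E_2$.

We show by induction on $m$ that $\mathcal B$ is graded commutative in total degrees at most $m$. Let $x,y$ be generators whose degrees add up to $m$. By the induction hypothesis, the components of
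$$\Delta(xy+yx)=[\Delta x,\Delta y]$$
in $\mathcal B_i\otimes\mathcal B_j$ with $i,j<m$ vanish. So $xy+yx$ is primitive. It has even degree, hence is zero.

Thus $\mathcal B$ is a quotient of the exterior algebra on the chosen generators. The two algebras have the same rank in each degree, so they are equal. This proves Theorem C. ∎

## 8. Growth

It remains to prove the three cases of Theorem A. Let $\mathfrak g$ be simple, let $V=V_\lambda$, and let $L=L(\mathfrak g,V)$.

By (3.2) and reducedness, $L_2$ is the quotient of
$$\operatorname{Sym}^2L_1=\big(\operatorname{Sym}^2V\boxtimes\operatorname{Sym}^2V^*\big)\oplus\big({\textstyle\bigwedge^2}V\boxtimes{\textstyle\bigwedge^2}V^*\big)$$
by the kernel of $\tau_0$. On a summand $V_\mu\boxtimes V_\nu^*$, the operator $\tau_0$ is the scalar
$$\tfrac12\big((\mu,\mu+2\rho)-(\nu,\nu+2\rho)\big). \tag{8.1}$$

If $\mathfrak g=\mathfrak{sl}(V)$, both squares of $V$ are simple, so $L_2=0$. This gives case (1).

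In case (2), the product in Theorem B converges for $|t|<1$, so the growth is subexponential. The product has infinitely many denominator factors, so the growth exceeds every polynomial.

For case (3) we use a variant of Larsen's alternative.

**Lemma 8.1.** *Suppose $\mathfrak g$ is not $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. Then one of $\operatorname{Sym}^2V$ and $\bigwedge^2V$ has summands $V_\mu$ and $V_\nu$ with $\nu\ne0$ and $\nu<\mu$ in the dominance order.*

*Proof.* Suppose there are no such summands. Then $\operatorname{Sym}^2V$ is the sum of $V_{2\lambda}$ and at most one trivial module. By Kostant's theorem, the closed orbit in $\mathbb P(V)$ is cut out by quadrics (see [Li]). It is therefore $\mathbb P(V)$ or a smooth quadric.

Since $\mathfrak g$ is simple, this orbit is not $\mathbb P^1\times\mathbb P^1$. So it has Picard rank one, and $\lambda$ is a multiple of a fundamental weight $\omega_i$. Every weight of $\bigwedge^2V$ is then at most $2\lambda-\alpha_i$, and this weight occurs. By our supposition, $\bigwedge^2V$ is also simple up to a trivial summand.

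If $V$ is not self-dual, there are no trivial summands, and
$$\dim\operatorname{End}_{\mathfrak g}(V\otimes V^*)=\dim\operatorname{End}_{\mathfrak g}(V\otimes V)=2.$$
So $\mathfrak{sl}(V)$ is a simple $\mathfrak g$-module and equals $\mathfrak g$.

If $V$ is self-dual, the Lie algebra $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ of its invariant form is isomorphic to the square of $V$ that has no trivial summand. It is therefore a simple $\mathfrak g$-module and equals $\mathfrak g$. Both conclusions contradict the hypothesis. ∎

Take $\mu$ and $\nu$ as in the lemma. Then $(\nu,\nu)<(\mu,\mu)$, and (8.1) is positive. So $V_\mu\boxtimes V_\nu^*$ occurs in $L_2$.

Let $e$ be a nonzero vector of weight $\gamma=(\mu,-\nu)$ in this summand. Let $f$ be a nonzero vector of weight $-\gamma$ in a dual summand of $L_{-2}$. Let $e_i,f_i$ be the Chevalley generators of the second copy of $\mathfrak g$, with simple roots $\alpha_i$. Then $[f_i,e]=[e_i,f]=0$, and $[e,f]$ is a nonzero multiple of the Cartan element dual to $\gamma$.

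Write $(\,|\,)$ for the form on weights induced by $(-\kappa)\oplus\kappa$. The weights $\gamma,\alpha_i$ are linearly independent, and
$$(\gamma|\alpha_i)=-(\nu,\alpha_i)\le0,\qquad(\gamma|\gamma)=(\nu,\nu)-(\mu,\mu)<0 .$$
Their Gram matrix is thus a symmetric Borcherds–Cartan matrix with exactly one imaginary simple root.

Consider the subalgebra generated by $e,f,e_i,f_i$ and the Cartan subalgebra of $L_0$. Its quotient by the largest ideal meeting the Cartan subalgebra trivially is the corresponding generalized Kac–Moody algebra. In that quotient, the $\mathfrak g$-module $U(\mathfrak g)e\cong V_\nu^*$ generates a free Lie algebra [Jur, Theorem 5.1]. Hence it also generates a free Lie algebra in $L$.

So $U(\mathfrak n(\mathfrak g,V))$ contains a free associative algebra on $\dim V_\nu\ge2$ generators of degree two. This proves case (3) and completes the proof of Theorem A. ∎
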